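\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb}

\title{Twisted Hochschild homology and eigenvalues at fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\newtheorem{Exm}[Pro]{Example}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\HH{{\mathsf H}}
\def\HML{{\mathsf{HML}}}
\def\Hom{\mathop{\sf Hom}\nolimits}
\def\ext{\mathop{\sf Ext}\nolimits}
\def\tor{\mathop{\sf Tor}\nolimits}
\def\Fix{\mathop{\sf Fix}\nolimits}
\def\edim{\mathop{\sf edim}\nolimits}
\def\pd{\mathop{\sf pd}\nolimits}
\def\gr{\mathop{\sf gr}\nolimits}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fm{{\mathfrak m}}
\def\fp{{\mathfrak p}}
\let\bu\bullet
\let\ot\otimes
\let\ka\kappa

\begin{document}

\begin{abstract}
We determine when the Hochschild homology $\HH_i(A,M_\phi)$ vanishes
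for large $i$, and we compute its top degree. Here $A$ is a
commutative noetherian algebra, flat over a regular ground ring, $M$
is any $A$-module, and $M_\phi$ is $M$ with the right action twisted
by an arbitrary endomorphism $\phi$. The answer depends on whether
$1$ is an eigenvalue of $\phi$ on the Andr\'e--Quillen homology
$D_j$, $j\geq 1$, at the fixed points. For finitely generated
$\F_p$-algebras it becomes a finite test: $\HH_i(A,A_\phi)=0$ for all
$i>0$ if and only if there are finitely many fixed points and, at
each of them, $1-\phi$ is invertible on $D_1$ and $\phi$ is nilpotent
on $D_2$. This extends Pirashvili's theorem on the Frobenius
endomorphism.
\end{abstract}

\maketitle

\section{Introduction}
This note is about the Hochschild homology of a commutative algebra
$A$ with coefficients twisted by an endomorphism $\phi$. For an
$A$-module $M$ we write $M_\phi$ for the bimodule with $ma=\phi(a)m$.
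Two opposite cases are known. Pirashvili \cite{Pi} proved that
$\HH_i(A,A_\phi)=0$, $i>0$, when $\phi$ is a power of the Frobenius of
an $\F_p$-algebra, however singular $A$ may be (see also \cite{To} for
a variant with the relative Frobenius). When $\phi$ is the identity and $A$
is of finite type, vanishing in large degrees forces smoothness. This
is due to Avramov and Vigu\'e-Poirrier \cite{AV} and, in
characteristic zero, also to \cite{BACH}. It was extended by Rodicio
\cite{Ro} and by Avramov and Iyengar \cite{AI}.

We settle the vanishing question for all endomorphisms. Call a fixed
point $\fp$ of $\phi$ \emph{resonant} if $1$ is an eigenvalue of
$\phi$ on the Andr\'e--Quillen homology $D_j(A/k;\ka(\fp))$ for some
$j\geq 1$. Suppose for simplicity that the ground ring $k$ is a
perfect field, $A$ is noetherian and $M$ is finitely generated.
Theorem \ref{main} says that a single resonant point in the support of
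$M$ makes $\HH_\bu(A,M_\phi)$ unbounded, and that otherwise
$$\sup\{i\mid \HH_i(A,M_\phi)\neq 0\}=
\sup_\fp\big(\pd_{A_\fp}M_\fp+\dim\Omega_{\ka(\fp)/k}\big),$$
where $\fp$ runs over the fixed points in the support of $M$.
Pirashvili's vanishing theorem follows at once. Resonance involves
infinitely many groups, but we show that over a finite field it can be
read off from $D_1$ and $D_2$, that is, from the relations of $A$ and
their syzygies (Theorem \ref{finite}). It also follows that if $\phi$
has finite order and $\HH_\bu(A,A_\phi)$ is bounded, then $A$ is a
complete intersection at all fixed points. Examples show that Theorem
\ref{main} fails for singular ground rings and for non-noetherian
algebras. We end with an application to MacLane homology.

For $\phi={\rm id}$ the papers cited above prove more: vanishing in
one even and one odd degree already implies smoothness. This has no
twisted analogue (Example \ref{gaps}). Those proofs exhibit explicit
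cycles. We use instead the map $u\mapsto u\,\phi(u)^{-1}$ on the loop
group at a fixed point.

Several ideas are borrowed. The description of twisted Hochschild
homology by derived fixed points is standard, see \cite{BCHN}. The
principle that contracting endomorphisms behave like Frobenius is
developed in \cite{AIM,Mc}. The topological model for our results is
the work of Grove, Halperin and Vigu\'e-Poirrier on paths invariant
under an isometry \cite{GHV,GH}, where fixed vectors in rational
homotopy play the role of resonances. Our nilpotence arguments are
variants of the mapping theorem of F\'elix and Halperin \cite{FH}, and
Lemma \ref{radical} is a form of the theorem on the radical from
\cite{FHJLT}.

\section{When the eigenvalue $1$ cannot be avoided}
We start with a well-known observation.

\begin{Le}\label{nil} Let $B\to C$ be a map of non-negatively graded
commutative DG rings, let $\ka$ be a field which is a quotient of
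$H_0(B)$, and let $J$ be the kernel of $H(C)\to\tor^B(\ka,C)$. Let $N$
be a DG $B$-module with $\ell<\infty$ non-zero homology groups, on
which $H_0(B)$ acts through $\ka$. Then $J^\ell$ annihilates
$\tor^B(N,C)$.
\end{Le}

\begin{proof} If $\ell=1$, then $N$ is quasi-isomorphic to a shifted
$\ka$-vector space, and $J$ annihilates the ring $\tor^B(\ka,C)$. In
general, truncate $N$ and use induction.
\end{proof}

In the rest of this section $(A,\fm,\ka)$ is a noetherian local ring
and $\phi$ is an \emph{admissible} endomorphism, meaning a local one
which induces the identity on $\ka$. Eigenvalues are taken in an
algebraic closure $\bar\ka$. Nothing below changes under completion,
so in the proofs we assume that $A$ is complete.

A $\Gamma$-algebra is a connected, strictly commutative graded
$\ka$-algebra $B$ with divided powers $\gamma_r$ on the elements of
positive even degree. We let $Q(B)$ be the quotient of $B_{>0}$ by the
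span of the products and of the $\gamma_r(b)$, $r\geq 2$. Put
$V=V(A)=Q(\tor^A(\ka,\ka))$. Each $V_i$ is a finite dimensional vector
space on which $\phi$ acts, and $V_1=\fm/\fm^2$. We need three known
facts, all of which can be found in \cite{IFR}.
\begin{itemize}
\item $\tor^A(\ka,\ka)$ is isomorphic to the free $\Gamma$-algebra
$\ka\langle V\rangle=\Lambda(V_{\rm odd})\ot\Gamma(V_{\rm ev})$
\cite[6.3.5]{IFR}.
\item $A$ is a complete intersection if and only if $V_3=0$, if and
only if $V_i=0$ for all $i\geq 3$, if and only if $V_i=0$ for $i\gg 0$
\cite[7.3.3]{IFR}.
\item The graded dual $\fg=V^*\subset E=\ext_A(\ka,\ka)$ is closed
under graded commutators and under squares of odd elements. The
algebra $E$ is its enveloping algebra, and the
Poincar\'e--Birkhoff--Witt theorem holds \cite[10.1, 10.2]{IFR}.
\end{itemize}

\begin{Le}\label{odd} If $1$ is an eigenvalue of $\phi$ on $V_j$ for
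some odd $j\geq 3$, then $1$ is an eigenvalue of $\phi$ on $V_i$ for
some even $i$.
\end{Le}

\begin{proof} Write $A$ as a quotient of a power series ring $S$ over
a field of characteristic zero or over a Cohen ring. By formal
smoothness $\phi$ lifts to $S$. Let $S[X]\to A$ be a minimal model
\cite[7.2]{IFR}. This is a DG algebra resolution with exterior
variables of odd degree and polynomial variables of even degree,
finitely many in each positive degree, such that $F=\ka\ot_SS[X]$
satisfies $dF\subset F_+^2$. The endomorphism lifts further to $S[X]$,
so it acts on $F$. Since $S$ is regular, $H(F)=\tor^S(\ka,A)$ is
finite dimensional. Consider the natural map
$$\sigma:\tor^F_i(\ka,\ka)\cong\tor^F_{i-1}(\ka,F_+)\to
(F_+/F_+^2)_{i-1}.$$
Its composite with
$\tor^A(\ka,\ka)\cong\tor^{S[X]}(\ka,\ka)\to\tor^F(\ka,\ka)$ induces
isomorphisms $V_i\cong(F_+/F_+^2)_{i-1}$ for $i\geq 3$, see
\cite[\S\S 3, 4]{Av} and \cite[7.2]{IFR}. (If the presentation
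$S\to A$ is not minimal, this affects only $i=2$.) By naturality these
isomorphisms commute with $\phi$.

Extend the scalars of $F$ to $\bar\ka$, keeping the notation. The
generalized eigenspaces $F^\alpha$ of $\phi$ are subcomplexes and
$F^\alpha F^\beta\subset F^{\alpha\beta}$. We call $\alpha$ the
weight, and we choose the variables to be homogeneous for it. By
assumption some variable $y$ of even degree $j-1$ has weight $1$.

Suppose that the conclusion fails. Then no variable of odd degree
$\geq 3$ has weight $1$. Let $\rho:F\to\ka[y]$ be the algebra map
which kills all other variables. We have $\rho(dx)=0$ for every
variable $x$: by parity if $|x|$ is even, because $dx=0$ if $|x|=1$,
and by weight in the remaining cases. So $\rho$ is a map of DG
algebras, where $\ka[y]$ has zero differential. The boundary map
$$\tor_j^F(\ka,\ka)\to\tor^F_{j-1}(\ka,y\ka[y])=\ka y$$
of the sequence $0\to y\ka[y]\to\ka[y]\to\ka\to 0$ is $\sigma$ followed by the projection onto $\ka y$,
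so it is surjective. Hence $y$ maps to zero in $\tor^F(\ka,\ka[y])$.
By Lemma \ref{nil} a power of $y$ annihilates
$\tor^F(F,\ka[y])=\ka[y]$, which is absurd.
\end{proof}

\begin{Le}\label{serre} Every eigenvalue of $\phi$ on $V_i$ is a
non-empty product of eigenvalues of $\phi$ on $\fm/\fm^2$, with
repetitions allowed. If two admissible endomorphisms agree on
$\fm/\fm^2$, then the difference of the operators which they induce on
$V_i$ is nilpotent.
\end{Le}

\begin{proof} Following Serre \cite{Se}, lift the minimal graded
resolution of $\ka$ over $\gr_\fm A$ to a filtered free resolution $P$
of $\ka$ over $A$. Its differentials are strict, so $\phi$ lifts to a
filtered $\phi$-semilinear chain map $P\to P$. The filtered complex
$\ka\ot_AP$ is finite dimensional in each degree and gives a spectral
sequence
$$\tor^{\gr A}(\ka,\ka)\Longrightarrow\tor^A(\ka,\ka).$$
On the left $\phi$ acts through $\gr\phi$, which is determined by the
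action on $\fm/\fm^2$. This proves the second assertion. The first
follows because $\tor_i^{\gr A}(\ka,\ka)$ is a subquotient of the term
$(\gr_{>0}A)^{\ot i}$ of the bar complex.
\end{proof}

The next fact is essentially contained in \cite{FHJLT}. We give a
proof which works in all characteristics. Its last part uses the
evaluation map of \cite{DGI}.

\begin{Le}\label{radical} Every graded ideal $\fa\subset\fg$ with
$[\fa,\fa]=0$ is finite dimensional.
\end{Le}

\begin{proof} Suppose that $\fa$ is infinite dimensional. We may
assume that its odd elements have square zero. This is automatic
outside characteristic $2$. In characteristic $2$ these squares are
even and central, since $[a^2,g]=[a,[a,g]]=0$. We replace $\fa$ by
their span if it is infinite dimensional, and by $\fa^{\geq s}$,
$s\gg 0$, otherwise.

By the Poincar\'e--Birkhoff--Witt theorem the subalgebra $U\subset E$
generated by $\fa$ is free strictly commutative, and $E$ is free over
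$U$ on both sides. For any $s$ we can write $U=U_1\ot\cdots\ot U_s$,
where each $U_t$ has infinitely many generators and therefore zero
socle. For the graded duals this means $\ka\ot_{U_t}U_t^*=0$. By the
K\"unneth theorem $\tor_i^U(\ka,U^*)=0$ for $i<s$, hence for all $i$.
The left $U$-module $E^*$ is a sum of shifts of $U^*$, so
$\ka\ot^L_UE^*=0$. Now $\bar E=\ka\ot_UE$ is a quotient algebra of
$E$, because $\fa$ is an ideal. We get $\bar E\ot_E^LE^*=0$, and
therefore
\begin{equation}\label{zero}
\ka\ot^L_EE^*=\ka\ot^L_{\bar E}(\bar E\ot^L_EE^*)=0.
\end{equation}

Let $P$ be the minimal free resolution of $\ka$ and let
$\mathcal E=\Hom_A(P,P)$. Then $H(\mathcal E)=E$ and
$H(P\ot_A\ka)=E^*$. For a bounded below complex $Y$ of free modules we
have the evaluation map
$$\Hom_A(P,Y)\ot^L_{\mathcal E}(P\ot_A\ka)\to Y\ot_A\ka.$$
It is a quasi-isomorphism for $Y=P$. By induction on length, it is one
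whenever $H(Y)$ has finite length. Let $Y$ be a resolution of
$K\ot_AI$, where $K$ is the Koszul complex on generators of $\fm$ and
$I$ is the injective hull of $\ka$. Then $H(Y)$ is non-zero of finite
length, so the right hand side is not acyclic. But
$\ext_A(\ka,Y)\cong K\ot_A\ka$ is finite dimensional, so as an
$E$-module it is a finite extension of shifts of $\ka$. By
(\ref{zero}) and the Eilenberg--Moore spectral sequence the left hand
side is acyclic. This is a contradiction.
\end{proof}

\begin{Pro}\label{roots} Assume that each eigenvalue of $\phi$ on
$\fm/\fm^2$ is zero or a root of unity, and that $1$ is not an
eigenvalue on $V_2$. Then $1-\phi$ is invertible on all $V_i$,
$i\geq 3$, if and only if $\phi$ is nilpotent on $V_3$.
\end{Pro}

\begin{proof} We first reduce to automorphisms. By Fitting's lemma
each $\fm^t/\fm^{t+1}$ is the direct sum of a part on which $\phi$ is
bijective and a part on which it is nilpotent. For a $\Z[\phi]$-module
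$N$ this property says that $N\to N[\phi^{-1}]$ is onto, with kernel
killed by a power of $\phi$. So it is inherited by extensions. Thus
for $r\gg 0$ the ring $A/\fm^s$ is the direct sum of the subring
${\sf Im}\,\phi^r$ and the ideal ${\sf Ker}\,\phi^r$. In the limit
over $s$, the projections onto these subrings give an idempotent
admissible endomorphism $\theta$ of $A$ commuting with $\phi$. The
retract $B=\theta(A)$ is a noetherian local ring on which $\phi$ is an
automorphism, and
$$V(A)=V(B)\oplus(1-\theta)V(A).$$
For large $r$ the maps $\phi^r$ and $\phi^r\theta$ agree on
$\fm/\fm^2$. By Lemma \ref{serre}, $\phi$ is nilpotent on each
$(1-\theta)V_i(A)$. So we may replace $A$ by $B$. By the same lemma,
all eigenvalues of $\phi$ on $V$ then lie in one finite cyclic
subgroup of $\bar\ka^\times$.

If $\phi$ is nilpotent on $V_3$, then $V_3=0$, and hence $V_i=0$ for
all $i\geq 3$.

Conversely, suppose that $1$ is not an eigenvalue on $L=\fg^{\geq 2}$.
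The generalized eigenspaces grade $L\ot\bar\ka$ by a finite cyclic
group, with zero neutral component. By Kreknin's theorem (\cite{Kr},
see \cite[4.3]{Kh}), an ordinary Lie algebra with such a grading is
solvable. Apply this to the even part of $L\ot\Lambda$, where
$\Lambda$ is the exterior $\bar\ka$-algebra on countably many odd
generators. This is an ordinary Lie subalgebra of the graded tensor
product $E\ot\Lambda$. Since solvability of a given length is a
multilinear identity, the derived series of $L$ reaches zero.

If $L$ were infinite dimensional, this series would have a last
infinite dimensional term $\fh$. Then $\fh^{\geq s}$, $s\gg 0$, would
be an infinite dimensional abelian ideal of $\fg$, contrary to Lemma
\ref{radical}. Hence $V_i=0$ for $i\gg 0$, and so $V_3=0$.
\end{proof}

\section{Hochschild homology twisted by an endomorphism}
From now on $k$ is a regular noetherian ring, for instance a field or
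$\Z$, and $A$ is a commutative noetherian flat $k$-algebra with a
$k$-algebra endomorphism $\phi$. Hochschild homology is taken over
$k$. It is computed by the standard simplicial module
$C_\bu(A,M_\phi)$, whose terms are $M\ot A^{\ot i}$. We put
$$R=C_\bu(A,A_\phi),\qquad \psi(A)=\pi_0R=A/(a-\phi(a)\mid a\in A).$$
Then $R$ is a simplicial commutative $A$-algebra, flat in each degree,
and $C_\bu(A,M_\phi)=M\ot_AR$. We use the same letter for a simplicial
ring and for its normalized DG ring.

A prime $\fp$ of $A$ is \emph{fixed} if it contains all $a-\phi(a)$.
In this case $\phi$ induces an admissible endomorphism of $A_\fp$, and
it acts linearly on the Andr\'e--Quillen homology
$$D_j(\fp)=D_j(A/k;\ka(\fp)).$$
We say that $\fp$ is \emph{resonant} if $\phi$ has a non-zero fixed
vector in $D_j(\fp)$ for some $j\geq 1$. No condition is imposed on
$D_0(\fp)=\Omega_{A/k}\ot_A\ka(\fp)$. Let $\Fix(M)$ be the set of
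fixed primes with $\tor^A_\bu(\ka(\fp),M)\neq 0$, and put
$$t_\fp(M)=\sup\{i\mid\tor_i^A(\ka(\fp),M)\neq 0\},\qquad
\delta(\fp)=\dim D_0(\fp)-\edim A_\fp,$$
where $\edim$ is the embedding dimension. Both numbers may be
infinite. If $M$ is finitely generated, then $\Fix(M)$ consists of the
fixed primes in its support and $t_\fp(M)=\pd_{A_\fp}M_\fp$. If $k$ is
a perfect field, then $\delta(\fp)=\dim\Omega_{\ka(\fp)/k}$.

\begin{Th}\label{main} Let $M$ be any $A$-module. If $\Fix(M)$
contains a resonant prime, then $\HH_i(A,M_\phi)\neq 0$ for infinitely
many $i$. Otherwise
$$\sup\{i\mid\HH_i(A,M_\phi)\neq 0\}=
\sup_{\fp\in\Fix(M)}\big(t_\fp(M)+\delta(\fp)\big).$$
\end{Th}

\begin{proof} We proceed in five steps.

{\bf Step 1. Reduction to a local statement}. For a complex $Z$ of
$A$-modules write $\sup Z=\sup\{i\mid H_i(Z)\neq 0\}$. Let $K(\fp)$ be
the Koszul complex over $A_\fp$ on a minimal set of generators of
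$\fp A_\fp$. We claim that (compare \cite{FI})
\begin{equation}\label{sup}
\sup Z=\sup_\fp\big(\sup(K(\fp)\ot_AZ)-\edim A_\fp\big).
\end{equation}
For an ideal $\fa=(a_1,\dots,a_r)$ put
$s(\fa)=\sup(K(a_1,\dots,a_r)\ot_AZ)-r$. A redundant generator only
adds a copy of this complex shifted by one, so $s(\fa)$ depends only
on $\fa$. Clearly $s(\fa)\leq s(0)=\sup Z$, and localizing gives the
inequality $\geq$ in (\ref{sup}). Given an integer $c<\sup Z$, choose
$\fa$ maximal with $s(\fa)>c$, and choose $i>c+r$ with
$H=H_i(K(a_1,\dots,a_r)\ot_AZ)\neq 0$. Then $\fa H=0$. Each
$b\notin\fa$ acts injectively on $H$, because
$H_{i+1}(K(a_1,\dots,a_r,b)\ot_AZ)=0$. Thus $\fa$ is prime and
$H_\fa\neq 0$, which proves (\ref{sup}).

We apply this to $Z=M\ot_AR$. Its homology consists of
$\psi(A)$-modules, so only fixed primes contribute. Hochschild
homology commutes with localization at such a prime. So we assume from
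now on that $(A,\fm,\ka)$ is local and $\fm$ is fixed, and we put
$$K=K(\fm),\quad W=K\ot_AR,\quad e=\edim A,\quad n=\dim D_0(\fm).$$
If $\tor^A(\ka,M)=0$, then $M\ot_AK$ is acyclic, since $H(K)$ has
finite length. In that case $M\ot_AW$ is acyclic too. It therefore
suffices to prove the following two assertions.
\begin{itemize}
\item[(a)] If $\tor^A(\ka,M)\neq 0$ and $\sup(M\ot_AW)<\infty$, then
$n<\infty$ and $\fm$ is not resonant.
\item[(b)] If $n<\infty$ and $\fm$ is not resonant, then $W$ is
isomorphic in the derived category of $A$ to $\Lambda^\bu(\ka^n)$ with
zero differential. In particular
$$H_\bu(M\ot_AW)\cong\tor_\bu^A(M,\ka)\ot_\ka\Lambda^\bu(\ka^n).$$
\end{itemize}

{\bf Step 2. The Lang map}. We work in the homotopy category of
simplicial commutative $\ka$-algebras. Such an algebra $C$ is
connected if $\pi_0C=\ka$. In that case $\pi_\bu C$ is a
$\Gamma$-algebra, and we write $D_i(C)=D_i(C/\ka;\ka)$. Put
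$$T=\ka\ot^L_AR,\qquad G=\ka\ot_A^L\ka,$$
with $\ka$ acting through the left factors. Since $\fm$ is fixed,
$T\simeq C_\bu(A,\ka)\simeq\ka\ot^L_{\ka\ot_kA}\ka$ is the suspension
of the augmented algebra $\ka\ot_kA$. So $T$ is a cogroup object on
which $\phi$ acts, and $D_i(T)=D_{i-1}(\fm)$. Moreover
$\pi_\bu G=\ka\langle V\rangle$, and $D_i(G)=D_i(\ka/A;\ka)$ is finite
dimensional. The augmentation $R\to\ka$ and the map $A\to\ka\ot_kA$
induce maps
$$\lambda:T\to G,\qquad q:G\to T,$$
and $q$ commutes with $\phi$. We claim that
\begin{equation}\label{lang}
q\lambda\ \text{ induces }\ 1-\phi\ \text{ on }\ D_\bu(T)\
\text{ and on }\ Q(\pi_\bu T).
\end{equation}

Let $C$ be any simplicial commutative $\ka$-algebra, and let $X$ be
the derived mapping space of $k$-algebra maps $A\to C$. It has the
base point $x:A\to\ka\to C$, and $\phi$ induces a pointed map
$f:X\to X$. Since $A$ is flat over $k$, the algebra $R$ is the
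homotopy coequalizer of ${\rm id}$ and $\phi$. So a map $T\to C$ is a
triple $(a,u,v)$, where $a\in X$, $u$ is a path from $x$ to $a$, and
$v$ is a path from $a$ to $f(a)$. The identification of $T$ with the
suspension sends a loop $v$ to $(x,{\rm const},v)$. Its homotopy
inverse sends $(a,u,v)$ to the loop $u\cdot v\cdot f(u)^{-1}$.

Likewise a map $G\to C$ is a pair $(b,u)$, where $b:\ka\to C$ is a map
of $k$-algebras and $u$ is a path from $x$ to $b|_A$. Composition with
$q$ sends a loop $u$ to $(b,u)$ with $b$ the structure map.
Composition with $\lambda$ sends $(b,u)$ to $(b|_A,u,{\rm const})$.
Thus $q\lambda$ represents the map $u\mapsto u\cdot f(u)^{-1}$ of
$\Omega X$. By the Yoneda lemma, $q\lambda$ is the product of
${\rm id}$ and the inverse of $\phi$ in the group $[T,T]$. The
functors $D_i$ and $Q\pi_\bu$ take coproducts of connected algebras to
direct sums, so they take this group law to addition. This proves
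(\ref{lang}).

The transitivity sequence of $k\to A\to\ka$ reads
\begin{equation}\label{JZ}
\cdots\to D_i(\ka/k;\ka)\to D_i(G)\buildrel q\over\to D_i(T)\to
D_{i-1}(\ka/k;\ka)\to\cdots.
\end{equation}
As $k$ is regular, $D_i(\ka/k;\ka)=0$ for $i\geq 2$ \cite{An}. Hence
$q$ is injective on $D_2$ and bijective on $D_i$, $i\geq 3$.

{\bf Step 3. Removing degree one}. We use the Hurewicz and Whitehead
theorems for connected simplicial algebras, which follow from
Quillen's fundamental spectral sequence \cite[\S 6]{Qu}. They say that
$\pi_1C\cong D_1(C)$, that $\pi_iC\cong D_i(C)$ for $i=2,3$ if
$\pi_1C=0$, and that a map is a weak equivalence if and only if it is
bijective on $D_\bu$.

For connected $C$, let $C'$ be the homotopy cofibre of the map to $C$
from the free simplicial algebra on the space $\pi_1C$ placed in
degree one. That free algebra has homotopy $\Lambda(\pi_1C)$. We have
$\pi_1C'=0$ and $D_i(C')=D_i(C)$ for $i\geq 2$. By freeness, $\lambda$
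and $q$ induce maps $\lambda':T'\to G'$ and $q':G'\to T'$.

The algebra $\pi_\bu T$ is a connected Hopf algebra. The Hopf map
$\Lambda(\pi_1T)\to\pi_\bu T$ is injective, because its composite with
the iterated coproduct $\pi_rT\to(\pi_1T)^{\ot r}$ is the
antisymmetrization. So $\pi_\bu T$ is free over $\Lambda(\pi_1T)$
\cite[4.4]{MM}. Consequently
$$\pi_\bu T'=\pi_\bu T/(\pi_1T),\qquad
\pi_\bu G'=\ka\langle V_{\geq 2}\rangle.$$
Consider the condition
$$q:D_2(G)\to D_2(T)\ \text{ is bijective.}\eqno(\dagger)$$
By a dimension count it holds if $\lambda$ is injective on $D_2$. In
particular, by (\ref{lang}), it holds if $1$ is not an eigenvalue on
$D_1(\fm)$. By (\ref{JZ}) it always holds over a perfect field $k$.

Assume $(\dagger)$. Then $q'$ is a weak equivalence, the $D_j(\fm)$,
$j\geq 1$, are finite dimensional, and there are $\phi$-equivariant
isomorphisms
\begin{equation}\label{low}
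D_1(\fm)\cong V_2,\qquad D_2(\fm)\cong V_3.
\end{equation}
Moreover $\pi_\bu\lambda'$ becomes an endomorphism of the
$\Gamma$-algebra $\ka\langle V_{\geq 2}\rangle$ which induces $1-\phi$
on $V_{\geq 2}$. Testing $\lambda'$ on $D_\bu$ and on $\pi_\bu$, we
see that under $(\dagger)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\fm$ is not resonant;
\item[(ii)] $\lambda'$ is a weak equivalence;
\item[(iii)] $1$ is not an eigenvalue of $\phi$ on any $V_i$,
$i\geq 2$.
\end{itemize}

{\bf Step 4. Proof of} (a). The DG $R$-module $N=M\ot_AW$ has bounded
homology, which is killed by $\fm$. We apply Lemma \ref{nil} to
$R\to T$. The map $\pi_\bu T\to\tor^R(\ka,T)=\pi_\bu G$ is induced by
$\lambda$, while
$$\tor^R(N,T)=\tor^A(M\ot_AK,\ka)\ot_\ka\pi_\bu T$$
is a non-zero free $\pi_\bu T$-module. Hence \emph{the kernel $J$ of
$\pi_\bu\lambda$ satisfies $J^\ell=0$ for some $\ell$.} Since
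$\Lambda(\pi_1T)\subset\pi_\bu T$, the space $J\cap\pi_1T$ is finite
dimensional. So is $\pi_1G$, and therefore $n=\dim\pi_1T<\infty$.

Let $z\in\pi_\bu T$ have positive even degree. We claim:
\begin{itemize}
\item[$(*)$] if $\lambda(z)$ lies in the ideal generated by the odd
elements, then $\gamma_r(z)=0$ for some $r$.
\end{itemize}
Indeed, $\lambda(z)$ is a sum of $s$ products of two odd elements.
Such a product is killed by $\gamma_r$ for $r\geq 2$, so
$\gamma_r(z)\in J$ for all $r>s$. Choose $r_1,\dots,r_\ell>s$, taking
them to be distinct powers of $p$ if $\ka$ has characteristic $p>0$.
The product $\gamma_{r_1}(z)\cdots\gamma_{r_\ell}(z)$ is zero, and it
equals $\gamma_{r_1+\cdots+r_\ell}(z)$ times a non-zero scalar. This
proves $(*)$.

Now let $z\in\pi_2T$ have non-zero image $\bar z$ in
$D_2(T)=\pi_2T'$. The iterated comultiplication
$T\to T^{\ot r}\to(T')^{\ot r}$ sends $z$ to the sum of the $r$ copies
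of $\bar z$, and it commutes with divided powers. So the image of
$\gamma_r(z)$ has the non-zero component $\bar z^{\ot r}$, for every
$r$. By $(*)$, $\lambda(z)$ is non-zero in
$D_2(G)=\pi_2G/(\pi_1G)^2$. Thus $\lambda$ is injective on $D_2$, and
$(\dagger)$ holds.

It remains to check (iii). Modulo the ideals generated by odd
elements, both $\pi_\bu T$ and $\pi_\bu G$ become
$\Gamma(V_{\rm ev})$, and $\lambda$ gives a $\Gamma$-endomorphism
$\bar\lambda$ of this algebra which induces $1-\phi$ on $V_{\rm ev}$.
Suppose that $\phi$ fixes a vector $v\neq 0$ in $V_j$ with $j$ even,
and take the least such $j$. Let $\Gamma_{<j}$ be the
$\Gamma$-subalgebra generated in degrees $<j$. Then
$\bar\lambda(v)\in\Gamma_{<j}$, and $\bar\lambda$ maps $\Gamma_{<j}$
onto itself. So $\bar\lambda(v-w)=0$ for some $w\in\Gamma_{<j}$ of
degree $j$. Lift $v-w$ to $z\in\pi_jT$. A projection
$\Gamma(V_{\rm ev})\to\Gamma(\ka v)$ sends the class of $\gamma_r(z)$
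to $\gamma_r(v)\neq 0$ for every $r$. This contradicts $(*)$. Hence
$1$ is not an eigenvalue on $V_{\rm ev}$, and Lemma \ref{odd} gives
(iii).

{\bf Step 5. Proof of} (b). Now $(\dagger)$ and (ii) hold. Let $h(t)$
be the Poincar\'e series of $\ka\langle V_{\geq 2}\rangle$. Then
$\tor^A(\ka,\ka)$ has the series $(1+t)^eh(t)$, and
$$\tor^A(\ka,W)=(\ka\ot_AK)\ot_\ka\pi_\bu T$$
has the series $(1+t)^{e+n}h(t)$. The augmentation $W\to H_0(W)=\ka$
induces an algebra map $\tor^A(\ka,W)\to\tor^A(\ka,\ka)$. Its image
contains $V_1$, which comes from $K$. By (ii) it is onto modulo the
ideal $(V_1)$. So it is onto.

This map is the edge map of the spectral sequence of $H(W)$-modules
$$E^2_{rs}=\tor_r^A(\ka,\ka)\ot_\ka H_s(W)\Longrightarrow
\tor^A_{r+s}(\ka,W).$$
Thus the row $s=0$ consists of permanent cycles. It generates $E^2$
over $H(W)$, so the spectral sequence degenerates. Hence $H(W)$ has
Poincar\'e series $(1+t)^n$.

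It follows that $W$ is built by exact triangles from $2^n$ shifted
copies of $\ka$, of which $\binom ni$ lie in degree $i$. By the above
count of dimensions, all connecting maps in the resulting sequences
for $\ext_A(-,\ka)$ vanish. So $\ext_A(W,\ka)$ is an iterated
extension of free $\ext_A(\ka,\ka)$-modules. It is therefore free,
with $\binom ni$ generators in degree $i$. These generators define a
morphism $W\to\Lambda^\bu(\ka^n)$ in the derived category which is
bijective on $\ext_A(-,\ka)$. Its cone has homology of finite length
and is killed by $\ext_A(-,\ka)$, so it is acyclic.
\end{proof}

\begin{Co}\label{perfect} Let $A$ be a noetherian algebra over a
perfect field $k$. Then $\HH_i(A,A_\phi)=0$ for all $i>0$ if and only
if every fixed prime $\fp$ is non-resonant and has
$\Omega_{\ka(\fp)/k}=0$.

A fixed prime is non-resonant as soon as no non-empty product of
eigenvalues of $\phi$ on $\fp A_\fp/\fp^2A_\fp$ equals $1$. In
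particular, the vanishing holds if $\phi$ is nilpotent on
$\Omega_{A/k}\ot_A\ka(\fp)$ for all fixed $\fp$.
\end{Co}

\begin{proof} The first assertion is Theorem \ref{main} for $M=A$. The
second follows from Step 3 and Lemma \ref{serre}. For the last one use
the exact sequence
$$0\to\fp A_\fp/\fp^2A_\fp\to\Omega_{A/k}\ot_A\ka(\fp)\to
\Omega_{\ka(\fp)/k}\to 0,$$
in which $\phi$ is the identity on the right hand term.
\end{proof}

{\bf Remark}. The powers of Frobenius kill differentials and preserve
all subalgebras. Passing to the colimit over finitely generated
subalgebras, we recover the vanishing theorem of \cite{Pi} for every
commutative $\F_p$-algebra.

\begin{Co}\label{fg} Let $A$ be a finitely generated algebra over any
field $k$, and let $M$ be a finitely generated $A$-module. The
following are equivalent:
\begin{enumerate}
\item $\HH_i(A,M_\phi)=0$ for $i\gg 0$;
\item $\HH_i(A,M_\phi)=0$ for $i>\dim A$;
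\item each maximal ideal $\fm\in\Fix(M)$ is non-resonant, and $M_\fm$
has finite projective dimension over $A_\fm$.
\end{enumerate}
The top non-zero degree is then the maximum of
$\pd M_\fp+\dim A/\fp$ over $\fp\in\Fix(M)$. For $M=A$ it is the Krull
dimension of $\psi(A)$. The equivalence also holds for the cohomology
$\HH^i(A,M_\phi)$, with injective dimension in (3).
\end{Co}

\begin{proof} Clearly (2) implies (1), and (1) implies (3) by Theorem
\ref{main}. Assume (3). The modules $\HH_i(A,M_\phi)$ are finitely
generated, since $A\ot A$ is noetherian. By assertion (b) and
Nakayama's lemma, their localizations at a maximal ideal
$\fm\in\Fix(M)$ vanish for $i\gg 0$. Theorem \ref{main}, applied to
the rings $A_\fm$, shows that no $\fp\in\Fix(M)$ is resonant. For a
non-resonant $\fp$ with residue field $\ka$, condition $(\dagger)$,
the sequence (\ref{JZ}) and Cartier's equality give
$$\delta(\fp)=\dim\Omega_{\ka/k}-\dim D_1(\ka/k;\ka)=
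{\sf tr.deg}_k\,\ka=\dim A/\fp.$$
This proves the formula for the top degree. Since
$\pd M_\fp\leq\dim A_\fp$, it also proves (2).

For cohomology, let $I$ be the sum of the injective hulls of all
simple modules and put $(-)^\vee=\Hom_A(-,I)$. We have
$\HH^i(A,M_\phi)=\ext^i_A(R,M)$, and $R$ has finitely generated
homology modules. Hence
$\HH^i(A,M_\phi)^\vee\cong\HH_i(A,(M^\vee)_\phi)$. The set
$\Fix(M^\vee)$ consists of the maximal ideals in $\Fix(M)$. For these,
$t_\fm(M^\vee)$ is the injective dimension of $M_\fm$, which is at
most $\dim A$ when finite. Now apply Theorem \ref{main} to $M^\vee$.
\end{proof}

We next reduce the test for resonance to two groups.

\begin{Pro}\label{test} Let $\fp$ be a fixed prime such that each
eigenvalue of $\phi$ on $\fp A_\fp/\fp^2A_\fp$ is zero or a root of
unity. Then $\fp$ is non-resonant if and only if $1$ is not an
eigenvalue on $D_1(\fp)$ and $\phi$ is nilpotent on $D_2(\fp)$. If
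moreover $\phi$ is invertible on $\fp A_\fp/\fp^2A_\fp$, the last
condition can be replaced by: $A_\fp$ is a complete intersection.
\end{Pro}

\begin{proof} We may assume that $1$ is not an eigenvalue on
$D_1(\fp)$. Then $(\dagger)$ holds for $A_\fp$, and the first assertion
follows from (\ref{low}), the equivalence of (i) and (iii), and
Proposition \ref{roots}. In the invertible case $\phi$ is invertible
on $V_3$ by Lemma \ref{serre}, so nilpotence means $V_3=0$.
\end{proof}

In particular, if $\phi$ has finite order and $\HH_i(A,A_\phi)=0$ for
$i\gg 0$, then $A$ is a complete intersection at every fixed prime.

\begin{Th}\label{finite} Let $A$ be a finitely generated commutative
algebra over a finite field, and let $\phi$ be any endomorphism of
this algebra. Then $\HH_i(A,A_\phi)=0$ for $i\gg 0$ if and only if,
for every fixed maximal ideal $\fm$,
$$1-\phi\ \text{ is invertible on }\ D_1(\fm)\qquad\text{and}\qquad
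\phi\ \text{ is nilpotent on }\ D_2(\fm).$$
The vanishing holds for all $i>0$ if and only if, in addition, the
ring $\psi(A)$ is finite.
\end{Th}

\begin{proof} The fields $A/\fm$ are finite, so all non-zero
eigenvalues are roots of unity. Combine Corollary \ref{fg} with
Proposition \ref{test}.
\end{proof}

\begin{Exm} Let $k$ be a field, $A=k[x]/(x^s)$ with $s\geq 2$, and
$\phi(x)\equiv\zeta x$ modulo $x^2$. Then $\phi$ acts on the line
$D_1$ by $\zeta^s$, and $D_j=0$ for $j\geq 2$. So $\HH_\bu(A,A_\phi)$
is concentrated in degree zero if $\zeta^s\neq 1$, and is unbounded
otherwise. Thus the action on the tangent space alone does not decide
the question.
\end{Exm}

\begin{Exm}\label{gaps} Let $k$ be a field and $A=k\oplus U$, where
$U^2=0$ and $\dim U=2$. This is not a complete intersection. Let
$\phi$ act on $U$ by a scalar $\zeta\neq 0$. The normalized Hochschild
complex is the sum of $k$ and of the complexes
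$\zeta-\tau:U^{\ot w}\to U^{\ot w}$ in degrees $w$ and $w-1$, for
$w\geq 1$. Here $\tau$ is the signed cyclic permutation, so
$\tau^w=1$. If $\zeta$ is not a root of unity, the higher homology
vanishes. So the hypothesis on eigenvalues in Proposition \ref{test}
is needed. If $\zeta$ has order $m$, then the homology is unbounded by
that proposition and Theorem \ref{main}, but it lies in degrees
$\equiv 0,-1$ modulo $m$. So arbitrarily long gaps occur for a single
algebra.
\end{Exm}

\begin{Exm} The ground ring must be regular in Theorem \ref{main}. Let
$k=\F_p[t]/(t^p)$, $A=k[x]/(x^p)$ and $\phi(x)=x+t$. The relation
$x^p$ gives a fixed vector in $D_1$, so the only prime is resonant.
But the periodic bimodule resolution of $A$ gives the complex
$$A\buildrel t\over\longleftarrow A\buildrel t^{p-1}\over
\longleftarrow A\buildrel t\over\longleftarrow\cdots,$$
which is exact in positive degrees.
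\end{Exm}

\begin{Exm} The algebra must be noetherian. Let
$A=\F_p[t^{1/p^\infty}]/I$, where $I$ is spanned by the $t^a$ with
$a>1$, and let $\phi={\rm id}$. The cotangent complex of $A$ over
$\F_p$ is the flat module $I/I^2$ in degree one. The only prime $\fm$
satisfies $\fm^2=\fm$ and $\fm I=I$, so $D_j(\fm)=0$ for all $j$.
Nevertheless $\HH_2(A,A)=I/I^2\neq 0$.
\end{Exm}

\section{Application to MacLane homology}
Let $k=\F_p$. MacLane homology $\HML_\bu(A,B)$ with coefficients in a
bimodule $B$ agrees with topological Hochschild homology \cite{PW}. So
it is a module over $\HML_\bu(\F_p,\F_p)$, which by B\"okstedt's
theorem \cite{Bo} is the polynomial ring $\F_p[\mu]$, $|\mu|=2$. For
the powers of Frobenius it is shown in \cite{Pi} that
$\HML_\bu(A,A_\phi)$ is $\psi(A)$ in even degrees and zero in odd
degrees. We can now find all endomorphisms for which $\mu$ produces
this periodicity.

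\begin{Co} Let $\phi$ be an endomorphism of a commutative noetherian
$\F_p$-algebra $A$. There is an isomorphism of graded
$\F_p[\mu]$-modules
$$\HML_\bu(A,A_\phi)\cong\psi(A)[\mu]$$
if and only if every fixed prime is non-resonant and has perfect
residue field. If $A$ is finitely generated, then $\mu$ acts
bijectively in all large degrees if and only if $1-\phi$ is invertible
on $D_1(\fm)$ and $\phi$ is nilpotent on $D_2(\fm)$ for every fixed
maximal ideal $\fm$.
\end{Co}

\begin{proof} Termwise base change in the cyclic bar construction
identifies ${\sf THH}(A,B)\ot_{{\sf THH}(\F_p)}\F_p$ with the
Hochschild complex. Since $\F_p$ is the cofibre of $\mu$, we get an
exact sequence
$$\cdots\to\HML_{i-2}(A,B)\buildrel\mu\over\to\HML_i(A,B)\to
\HH_i(A,B)\to\HML_{i-3}(A,B)\to\cdots.$$
Take $B=A_\phi$. The first property is then equivalent to
$\HH_i(A,A_\phi)=0$ for $i>0$, and the second to the same vanishing
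for $i\gg 0$. A field of characteristic $p$ is perfect exactly when
its module of differentials over $\F_p$ is zero. So the assertions
follow from Corollary \ref{perfect} and Theorem \ref{finite}.
\end{proof}

\end{document}
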